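\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\al{\alpha}
\def\ep{\epsilon}
\def\de{\delta}
\def\si{\sigma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sq}{\phantom{1}\hfill$\square$}
\newcommand{\rmk}{{\bf Comment.\ }}

\title[Diameters of graphs of reduced words]
{Diameters of graphs of reduced words\\ for the root systems $A$ and $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\small\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

This paper concerns the number of Coxeter transformations needed to
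connect two reduced decompositions of a permutation or a signed
permutation $w$. Let $G(w)$ be the graph formed by these
decompositions and transformations, and let $L_2(w)$ be the set of
rank two root subsystems whose positive roots are all inversions of
$w$. Reiner and Roichman conjectured in \cite[Conjecture 5.9]{RR} that
\begin{align}
&\tfrac12\,|L_2(w)|\ \le\ \diam G(w)\ \le\ |L_2(w)|
\quad\hbox{in type } A,\label{conjA}\\
&\tfrac13\,|L_2(w)|\ \le\ \diam G(w)\ \le\ |L_2(w)|
\quad\hbox{in type } B.\label{conjB}
\end{align}
One of these four inequalities, the lower bound in type $A$, was
proved by Gaetz and Gao \cite{GG}.

We prove {\em the lower bound in type $B$} for all signed
permutations (Theorem \ref{LOWER}). The constant $1/3$ is attained in
every rank $n\ge 3$. The proof is constructive. It gives four reduced
decompositions of $w$ such that the three consecutive distances
between them add up to at least $|L_2(w)|$.
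\smallskip

We also prove {\em both upper bounds asymptotically}. Namely, for $w$
of length $\ell(w)$ in type $A_{n-1}$ or $B_n$,
$$
\diam G(w)\ \le\ \bigl(1+o(1)\bigr)\,|L_2(w)|
\quad\hbox{as}\quad \ell(w)/n\to\infty .
$$
For almost all $w$, the factor here is $1+O(1/n)$. See Theorem
\ref{UPPER} and Corollary \ref{ASYMP} for the explicit inequalities.
We do not remove the error term, so the upper bounds in their exact
form remain open.
\medskip

{\bf Basic definitions.}
Let $R$ be a root system with positive roots $R_+$ and Weyl group $W$.
Each reduced decomposition of $w\in W$ orders the set
$\la(w)=R_+\cap w^{-1}(-R_+)$. Following \cite{CS}, we call the result
a {\em $\la$-sequence}, and we identify it with the decomposition.
The vertices of $G(w)$ are the $\la$-sequences of $w$. Two of them are
adjacent if they differ by one Coxeter transformation, commutations
included.

A {\em flat} of $w$ is a set $R_+\cap\Pi$ contained in $\la(w)$, where
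$\Pi$ is a plane spanned by roots. Thus $L_2(w)$ is the set of flats.
A flat can be reversed by a Coxeter transformation once it is
{\em gathered}, that is, once its roots are consecutive.
\medskip

{\bf The planar representation.}
Our method is the one used by Cherednik and Schneider \cite{CS} to
classify non-gatherable triples; the underlying picture is from
\cite{Ch}. A $\la$-sequence is drawn as a configuration of lines with
a mirror. Lines can be erased from such a picture, which reduces
questions in arbitrary rank to questions about few lines.

For the lower bound, we erase all but at most four lines and compare
the flats on those that remain. For the upper bound, we erase one line
at a time, after moving it out of the way of the others. Since a
prescribed triple need not be gatherable in type $B$, we show that
some suitable flat on this line is gathered already.
\medskip

{\bf Relation to earlier work.}
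For the longest permutation $w_0$, Autord and Dehornoy \cite{AD} found
that the diameter has order $n^4$. The equality
$\diam G(w_0)=|L_2(w_0)|$ in types $A$ and $B$ is proved in \cite{RR}.
For arbitrary $w$, the method of \cite[Section 5]{RR} gives the upper
bound $2|L_2(w)|$. Dahlberg and Kim \cite{DK} studied (\ref{conjA})
for several families of permutations. The idea of proving the lower
bound by counting small patterns comes from \cite{GG}, where partial
results for the other classical types can also be found.

Moving one line across the others is a form of the sweeping lemma of
Snoeyink and Hershberger \cite{SH}. In \cite{RR}, the line to be moved
is always an outermost one. We gain the factor $2$ by choosing it
according to the two given decompositions. The choice comes from an
optimal strategy in a symmetric game, known in voting theory as a
{\em maximal lottery} \cite{F}.

\section{Weyl groups and configurations}

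Let $R=\{\pm\ep_i\pm\ep_j,\ \pm\ep_i\}\subset\R^n$ be of type $B_n$,
with the simple roots $\al_i=\ep_i-\ep_{i+1}$ $(i<n)$ and
$\al_n=\ep_n$. The reflections $s_1,\ldots,s_{n-1}$ generate $S_n$.
For $w\in S_n$, the graph $G(w)$ and the set $L_2(w)$ are the same in
type $A_{n-1}$ as in type $B_n$. So it suffices to work in type $B$.

\subsection{The sequences}
The $\la$-sequence of a reduced decomposition
$w=s_{i_\ell}\cdots s_{i_1}$ is
$$
\al_{i_1},\ \ s_{i_1}(\al_{i_2}),\ \ s_{i_1}s_{i_2}(\al_{i_3}),\ \ldots\,.
$$
We use two standard facts; see \cite[Sections 2 and 5]{RR}.

First, a $\la$-sequence lists the roots of a flat in one of two
mutually reverse orders. Hence the relative position of any two of
these roots determines the order of the whole flat. Second, the
Coxeter transformations are exactly the reversals of gathered flats.

Let $\de(r,r')$ be the number of flats ordered differently by the
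$\la$-sequences $r,r'$ of $w$. Two flats share at most one root, so
a Coxeter transformation changes the order of just one flat. Therefore
\begin{equation}\label{hamming}
\dist(r,r')\ \ge\ \de(r,r').
\end{equation}

\subsection{Configurations of type \texorpdfstring{$B$}{B}}
Let $C$ be the dominant chamber. A $\la$-sequence of $w$ is
represented by a path $z(t)\in\R^n$, $0\le t\le1$, from $C$ to
$w^{-1}(C)$. This path crosses the walls $\al^\perp$ for $\al\in\la(w)$
once each, at distinct moments and in the given order, and it meets no
other walls. Conversely, every such path gives a $\la$-sequence.
In particular, so does a generic straight segment.

Put $z_{-i}=-z_i$. For $a=\pm1,\ldots,\pm n$, the {\em line} $a$ is
the graph of $z_a(t)$. The horizontal axis is the {\em mirror}.
Folding along it gives the zigzag lines of \cite{CS}; we keep the
picture unfolded. The initial and final heights of the lines will be
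denoted by
$$
x_a=z_a(0),\qquad y_a=z_a(1).
$$

{\bf Properties of configurations.}

$(i)$ Two lines meet at most once. If $x_a>x_b$ and $y_a<y_b$, then
$a$ goes down through $b$. We call this the {\em event} $(a,b)$ and
identify it with its mirror image $(-b,-a)$. The events correspond
bijectively to the roots from $\la(w)$. The short roots correspond to
the events $(a,-a)$, called {\em reflections}. The {\em support} of
$(a,b)$ is $\{|a|,|b|\}$.
\smallskip

$(ii)$ The flats are of three kinds:
\begin{itemize}
\item two events with disjoint supports, not both reflections;
\item a {\em triple} $(a,b),(a,c),(b,c)$ with $|a|,|b|,|c|$ distinct;
\item four events among the lines $\pm a,\pm b$, including two
reflections.
\end{itemize}
Their types are $A_1\times A_1$, $A_2$ and $B_2$. The support of a
flat is the union of the supports of its events. It has two, three or
four elements.
\smallskip

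$(iii)$ Erasing a pair of lines $\pm m$ leaves a configuration of type
$B_{n-1}$. The element it represents depends only on $w$ and $m$.
\smallskip

$(iv)$ The substitution $z(t)\mapsto -z(1-t)$ will be called the
{\em duality}. It replaces $(x_a,y_a)$ by $(-y_a,-x_a)$, preserves the
set of events $(a,b)$ and reverses their order. Up to renaming the
lines, the result is again a configuration.

\section{The lower bound}

\subsection{Four sequences}
An event $e=(a,b)$ will be called an {\em $x$-sum} if $x_a>0>x_b$, and
an {\em $x$-difference} otherwise. Dually, it is a {\em $y$-sum} if
$y_a<0<y_b$, and a {\em $y$-difference} otherwise. A reflection is
both an $x$-sum and a $y$-sum. We set
$$
x^+(e)=\max(|x_a|,|x_b|),\qquad x^-(e)=\min(|x_a|,|x_b|),
$$
and define $y^\pm(e)$ in the same way. The comparisons between these
numbers made below depend only on $w$.

\begin{proposition}\label{FOUR}
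Every $w\in W$ has $\la$-sequences $r_1,r_2,r_3,r_4$ with the
following properties, where monotonicity is meant in the weak sense.

(1) Along $r_1$, the value $x^+$ increases.

(2) In $r_2$, the $x$-differences come first, with $x^-$ decreasing.
They are followed by the $x$-sums, with $y^+$ decreasing.

(3) In $r_3$, the $y$-sums come first, with $x^+$ increasing.
They are followed by the $y$-differences, with $y^-$ increasing.

(4) Along $r_4$, the value $y^+$ decreases.
\end{proposition}

{\em Proof.} The duality exchanges (1) with (4) and (2) with (3), so
it suffices to construct $r_1$ and $r_2$. We use straight lines. Then
the events $(a,b)$ occur in the increasing order of the ratios
$$
(x_a-x_b)/(y_b-y_a).
$$
Let $\xi_1<\cdots<\xi_n$ be the numbers $|x_a|$, and let
$\eta_1<\cdots<\eta_n$ be the numbers $|y_a|$. These two positive
increasing sequences can be chosen freely without changing $w$.

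If $\xi_{k+1}\ge2\xi_k$ for all $k$, then $x_a-x_b$ lies between
$x^+/2$ and $2x^+$. Fixing the $\eta_k$ and making all
$\xi_{k+1}/\xi_k$ large, we obtain (1).

For (2), take $\eta_k=5^k$. Then a greater $y^+$ gives a greater
$y_b-y_a$. Take $\xi_1=1$ and $\xi_{k+1}=\xi_k+\theta^k$ with
$\theta>0$ small. As $\theta\to0$, the numerator $x_a-x_b$ tends to $2$
for an $x$-sum, and it is asymptotic to $\theta^k$ for an
$x$-difference with $x^-=\xi_k$. This gives (2).

In both cases, a small perturbation separates simultaneous events. \sq

\begin{theorem}\label{LOWER}
For any element $w$ of the Weyl group of type $B_n$,
\begin{equation}\label{three}
\de(r_1,r_2)+\de(r_2,r_3)+\de(r_3,r_4)\ \ge\ |L_2(w)|.
\end{equation}
In particular, $\diam G(w)\ge\frac13|L_2(w)|$.
\end{theorem}

\subsection{Proof}
The second claim follows from (\ref{three}) and (\ref{hamming}).
For a flat $X$, let its {\em score} $\si(X)$ be the number of
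$i\in\{1,2,3\}$ such that $r_i$ and $r_{i+1}$ order $X$ differently.
The left-hand side of (\ref{three}) is the sum of all scores. So it
suffices to check that
\begin{equation}\label{local}
\sum_{X\ \mathrm{with\ support}\ I}\bigl(\si(X)-1\bigr)\ \ge\ 0
\end{equation}
for every set $I$ of two, three or four indices. The negative terms
come from the flats with $\si(X)=0$, which will be called {\em rigid}.

Fix $I$ and erase the lines outside $\pm I$. Among the remaining
lines, let $p$ have the greatest $x_p$ and let $q$ have the least
$y_q$. The duality exchanges $p$ and $q$. Every event on the lines
$\pm p$ can be written as $(p,k)$, and every event on $\pm q$ as
$(q,l)$. The events $(p,k)$ are the last ones in $r_1$, and the events
$(q,l)$ are the first ones in $r_4$.

If $q=-p$, then $p$ stays above all other lines, and no flat has
support $I$. Suppose that $q=p$. By the list $(ii)$, a flat with
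support $I$ contains one event on $\pm p$ and another that is not on
$\pm p$. These two are ordered differently in $r_1$ and $r_4$, so
there are no rigid flats.
\smallskip

From now on, $|p|\ne|q|$. There is exactly one event with support
$\{|p|,|q|\}$, namely
$$
g=(p,-q)=(q,-p).
$$
Hence there are no flats with support $I$ if $|I|=2$. For $|I|\ge3$,
the flats consisting of two events are of two sorts.

A {\em lateral} flat consists of $e=(p,k)$ and $f=(q,l)$. Both $r_1$
and $r_4$ put $f$ before $e$, so its score is $0$ or $2$. It is rigid
if and only if $f$ precedes $e$ in $r_2$ and in $r_3$.

A {\em central} flat consists of $g$ and an event $h$ on the other
lines. Here $h$ precedes $g$ in $r_1$ and follows it in $r_4$, so the
score is $1$ or $3$. It is $3$ if and only if $g$ precedes $h$ in $r_2$
and follows it in $r_3$. Since $y^+(g)>y^+(h)$ and $x^+(g)>x^+(h)$,
\begin{equation}\label{central}
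\begin{aligned}
&g \hbox{ precedes } h \hbox{ in } r_2 \hbox{ if $h$ is an $x$-sum},\\
&g \hbox{ follows } h \hbox{ in } r_3 \hbox{ if $h$ is a $y$-sum}.
\end{aligned}
\end{equation}

In (\ref{local}), a flat of score $2$ compensates for one rigid flat,
and a flat of score $3$ compensates for two.

\begin{lemma}
Inequality (\ref{local}) holds for $|I|=3$.
\end{lemma}

{\em Proof.} Let $\pm a$ be the lines other than $\pm p,\pm q$, with
$x_a>0$. The only possible central flat is $\{g,(a,-a)\}$. It is
present exactly when $y_a<0$, and its score is $3$ by (\ref{central}).
The other possible flats are, for $b=\pm a$,
\begin{gather*}
E_b=\{(p,b),(q,-q)\},\qquad F_b=\{(p,-p),(q,b)\},\\
T_b=\{(p,b),\,g,\,(b,-q)\}.
\end{gather*}
Both $r_1$ and $r_4$ put $(b,-q)$ before $(p,b)$. So the triples $T_b$,
like the lateral flats $E_b,F_b$, have score $0$ or $2$.

Let $x_b>0$. Then $(p,b)$ is an $x$-difference with $x^-=x_b$. In
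$r_2$, it precedes the reflection $(q,-q)$. It also precedes $(b,-q)$,
which is either an $x$-sum or an $x$-difference with $x^-<x_b$. Thus
neither $E_b$ nor $T_b$ is rigid. The duality exchanges $E_b$ with
$F_b$ and $T_b$ with $T_{-b}$. We conclude that
\begin{gather*}
E_b \hbox{ rigid}\ \Rightarrow\ x_b<0,\qquad
F_b \hbox{ rigid}\ \Rightarrow\ y_b>0,\\
T_b \hbox{ rigid}\ \Rightarrow\ x_b<0 \hbox{ and } y_b<0.
\end{gather*}

If $y_a<0$, then only $E_{-a}$ and $F_{-a}$ can be rigid. The central
flat compensates for both.

If $y_a>0$, then only $E_{-a}$, $F_a$ and $T_{-a}$ can be rigid. Since
$x_{-a}<x_a$ and $y_{-a}<y_a$, the presence of these flats implies the
presence of $E_a$, $F_{-a}$ and $T_a$, respectively. The latter have
score $2$. \sq

\begin{lemma}
Inequality (\ref{local}) holds for $|I|=4$.
\end{lemma}

{\em Proof.} Let $\Lambda$ be the set of the four lines other than
$\pm p,\pm q$. Those crossed by $p$ and those crossed by $q$ form the
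sets
$$
P=\{k\in\Lambda\mid y_k>y_p\},\qquad Q=\{l\in\Lambda\mid x_l<x_q\}.
$$
The lateral flats are $X_{kl}=\{e,f\}$ with $e=(p,k)$ and $f=(q,l)$,
where $k\in P$, $l\in Q$ and $|k|\ne|l|$. We can assume that at least
one such flat exists, since otherwise nothing is rigid.

We claim that
\begin{align}
&\hbox{if $|Q|\ge2$, then $f$ precedes $e$ in $r_2$}
\ \Longleftrightarrow\ x_k<\max(x_l,0),\label{ruleX}\\
&\hbox{if $|P|\ge2$, then $f$ precedes $e$ in $r_3$}
\ \Longleftrightarrow\ y_l>\min(y_k,0).\label{ruleY}
\end{align}
These statements are dual, so let us check the first. Its assumption
means that $Q$ contains both lines of $\Lambda$ that start below the
mirror.

If $x_k<0$, then $e$ is an $x$-sum. It follows $f$ because
$y^+(f)>y^+(e)$. Let $x_k>0$. Then $f$ precedes $e$ if and only if $f$
is an $x$-difference with $x^-(f)>x_k$. For $x_l>0$, we have
$x_q>x_l>0$, and this condition reads $x_l>x_k$. For $x_l<0$, it fails.
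Indeed, if $f$ is an $x$-difference, then $x_q<0$, and $-k\in Q$ gives
$|x_q|<x_k$. This proves (\ref{ruleX}).
\smallskip

First, let $|P|,|Q|\ge2$, and let $X_{kl}$ be rigid. The inequalities
in (\ref{ruleX}) and (\ref{ruleY}) give $k\in Q$ and $l\in P$. So
$X_{lk}$ is a flat too. If it is not rigid, it compensates for
$X_{kl}$. If both are rigid, then the same inequalities force
$$
x_k,x_l<0\quad\hbox{and}\quad y_k,y_l>0.
$$
This holds for at most one pair $\{k,l\}$. For such a pair, $h=(-k,l)$
is an event, and it is both an $x$-sum and a $y$-sum. By
(\ref{central}), the flat $\{g,h\}$ has score $3$. It compensates for
$X_{kl}$ and $X_{lk}$.
\smallskip

By the duality, it remains to consider the case $Q=\{l\}$. Write
$\Lambda=\{\pm k,\pm l\}$ with $y_k>0$. Then $x_l<x_q<-|x_k|$, and the
only possible lateral flats are $X_{kl}$ and $X_{-k,l}$. The pair
$h=(-k,l)=(-l,k)$ is an event if and only if $y_k+y_l>0$. In that case
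\begin{equation}\label{single}
g \hbox{ precedes } h \hbox{ in } r_2,
\end{equation}
because $g$ is an $x$-difference with $x^-(g)=|x_q|>|x_k|=x^-(h)$.
There are three possibilities.

(a) Let $y_l>0$. Then $h$ is an event and a $y$-sum. The flat $\{g,h\}$
has score $3$ by (\ref{single}) and (\ref{central}).

(b) Let $y_l<0$ and $|P|\ge2$. Then $k\in P$, and $X_{kl}$ is not rigid
by (\ref{ruleY}). It compensates for $X_{-k,l}$ if necessary.

(c) Let $y_l<0$ and $|P|=1$. Since a lateral flat exists, $P=\{k\}$.
Thus $y_k>y_p>|y_l|$, and $h$ is an event. Now $g$ is a $y$-difference
with $y^-(g)=y_p>|y_l|=y^-(h)$, so it follows $h$ in $r_3$. Together
with (\ref{single}), this shows that $\{g,h\}$ has score $3$.

In each case (\ref{local}) holds. This proves the lemma and Theorem
\ref{LOWER}. \sq
\medskip

{\bf An example with equality.}
Let $w(\ep_i)=-\ep_{n+1-i}$ for $n\ge3$; the case $n=3$ is from
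\cite{RR}. The lines $1,\ldots,n$ form a parallel bunch that passes
through the mirror. The events are $(i,-j)$ for $i\le j$. All flats
consist of two events, and there are three of them on each support of
size $3$ or $4$. Hence $|L_2(w)|=3\binom{n+1}{4}$.

The event $(i',-j')$ precedes any other event $(i,-j)$ with $i\le i'$
and $j\le j'$. This fixes the order of two of the three flats on each
support. All Coxeter transformations here are commutations, so
$\dist=\de$. Together with the theorem, this gives
$\diam G(w)=\binom{n+1}{4}=\frac13|L_2(w)|$.

\section{The upper bound}

Write $a\succ b$ if line $a$ is above line $b$ at both ends, and so at
all times. This partial order depends only on $w$. Its maximal
elements will be called the {\em top lines}. A top line $m$ crosses
exactly the lines $a\not\preceq m$. In particular, it crosses every
line that is above it at some moment.

\subsection{Removing a line}
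Let $m$ be a top line and $r$ a $\la$-sequence. Erasing $\pm m$ leaves
a sequence $\bar r=(f_1,\ldots,f_k)$. Let $h_i$ be the number of lines
above $m$ at the moment of $f_i$, and put
$$
H_m(r)=h_1+\cdots+h_k.
$$

\begin{proposition}\label{SWEEP}
For any top line $m$ and any $\la$-sequences $r,r'$ of $w$,
$$
\dist(r,r')\ \le\ \dist(\bar r,\bar r')+H_m(r)+H_m(r').
$$
\end{proposition}

{\em Proof.} Suppose that $H_m(r)=0$. Then $m$ first rises above all
other lines, the events of $\bar r$ occur next, and finally $m$
descends to its place. The first and the last parts depend only on $w$
and $m$. The Coxeter transformations of $\bar r$ can be performed in
the middle part. So it suffices to show that if $H_m(r)>0$, then some
Coxeter transformation decreases $H_m(r)$ and preserves $\bar r$.

Let us erase $-m$ and treat the mirror as an additional line $0$. This
does not change the $h_i$, since $-m$ is above $m$ exactly when the
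mirror is. Any two lines still meet at most once, and every line that
is above $m$ at some moment crosses $m$.

Let $t_i$ be the moment of $f_i$, with $t_0=0$ and $t_{k+1}=1$. If
$h_i>0$, let $V_i$ be the set of the lowest lines above $m$ at the
moment $t_i$. It consists of one line, of two crossing lines, or of
three lines $a,0,-a$. By the list $(ii)$, the crossings of $m$ with the
lines from $V_i$ form a flat $X_i$ together with $f_i$. Its type is
$A_1\times A_1$, $A_2$ or $B_2$, respectively.

Call such $i$ {\em left-blocked} if $m$ crosses some line from $V_i$
before $t_{i-1}$, and {\em right-blocked} if it crosses one after
$t_{i+1}$.

Suppose that $i$ is not blocked on either side. Between $t_{i-1}$ and
$t_i$, the lines other than $m$ do not meet. If $m$ crosses $a\in V_i$
during this interval, then every line it crosses later in the interval
lies between $a$ and $m$, and so belongs to $V_i$. The same argument,
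with time reversed, applies between $t_i$ and $t_{i+1}$. Hence $X_i$ is
gathered. Reversing it preserves $\bar r$, decreases $h_i$ by $|V_i|$
and leaves the other $h_j$ unchanged.

It remains to exclude the case in which every $i$ with $h_i>0$ is
blocked. If $i$ is left-blocked, then $i>1$ and $h_{i-1}>0$. If it is
right-blocked, then $i<k$ and $h_{i+1}>0$. So the least $i$ with
$h_i>0$ is right-blocked. Moving to the right, we find a right-blocked
$i$ such that $i+1$ is left-blocked.

Take $a\in V_i$ that meets $m$ after $t_{i+1}$, and $b\in V_{i+1}$ that
meets $m$ before $t_i$. These are distinct lines, and both are above
$m$ throughout $[t_i,t_{i+1}]$. The difference $z_a-z_b$ is positive
when $b$ meets $m$, and it is $\le0$ at $t_i$ by the definition of
$V_i$. Likewise, it is $\ge0$ at $t_{i+1}$, and it is negative when $a$
meets $m$. Thus $a$ and $b$ meet twice, a contradiction. \sq

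\subsection{Choosing the line}
We will use the following case of von Neumann's minimax theorem. For
any real skew-symmetric matrix $M$, there is a probability vector
$\mu$ such that all entries of $M\mu$ are $\le0$.

\begin{lemma}\label{GAME}
Let $M(a,b)=-M(b,a)$ be a real function on the pairs of elements of a
nonempty finite poset. Assume that $M(a,b)\le M(c,b)$ whenever
$a\preceq c$. Then there is a maximal element $m$ such that
$$
\sum_{a\not\preceq m}M(a,m)\ \le\ 0.
$$
\end{lemma}

{\em Proof.} Let $T$ be the set of maximal elements. Choose a
probability vector $\mu$ on $T$ such that
\begin{equation}\label{minimax}
\sum_{m\in T}M(c,m)\,\mu_m\ \le\ 0\quad\hbox{for all } c\in T.
\end{equation}
Fix $a$, and let $J=\{c\in T\mid a\preceq c\}$, a nonempty set.
Multiply (\ref{minimax}) by $\mu_c$ and sum over $c\in J$. The terms
with $m\in J$ cancel by skew-symmetry, so
$$
\sum_{c\in J}\mu_c\sum_{m\in T\setminus J}M(c,m)\,\mu_m\ \le\ 0.
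$$
If $\mu$ does not vanish on $J$, the inner sum is therefore $\le0$ for
some $c\in J$. If $\mu$ vanishes on $J$, the same holds for every
$c\in J$ by (\ref{minimax}). Since $M(a,m)\le M(c,m)$, we obtain
$$
\sum_{m\in T,\ a\not\preceq m}M(a,m)\,\mu_m\ \le\ 0.
$$
Summing over $a$ gives
$\sum_{m\in T}\mu_m\sum_{a\not\preceq m}M(a,m)\le0$, which proves the
lemma. \sq

\begin{proposition}\label{CHOICE}
Let $r,r'$ be $\la$-sequences of an element of length $\ell$. There is
a top line $m$ such that
$$
H_m(r)+H_m(r')\ \le\ d\ell-d^2/2,
$$
where $d$ is the number of events on $m$.
\end{proposition}

{\em Proof.} The events of $r$ divide $[0,1]$ into $\ell+1$ intervals.
Let $M_r(a,b)$ be the sum of the signs of $z_a-z_b$ over these
intervals. Then $M=M_r+M_{r'}$ satisfies the assumptions of Lemma
\ref{GAME}. Let $m$ be the line it provides. The lines
$a\not\preceq m$ are the $d$ lines that cross $m$.

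Let such a line $a$ cross $m$ at the $\tau$-th event of $r$. If $a$
starts above $m$, then $M_r(a,m)=2\tau-\ell-1$, and $a$ is above $m$ at
$\tau-1$ events. Otherwise $M_r(a,m)=\ell+1-2\tau$, and $a$ is above
$m$ at $\ell-\tau$ events. In both cases the number of these events is
$\bigl(\ell-1+M_r(a,m)\bigr)/2$.

Let $N(r)$ count the pairs consisting of a line $a$ and an event at
which $a$ is strictly above $m$. The choice of $m$ gives
$$
N(r)+N(r')\ \le\ d(\ell-1).
$$

The events that are not on $m$ contribute $H_m(r)$ to $N(r)$. Suppose
that $m$ crosses $d_+$ lines upward and $d_-$ lines downward. Of any
two lines crossed in the same direction, one is above $m$ when the
other is crossed. So the events on $m$ contribute at least
$$
\binom{d_+}{2}+\binom{d_-}{2}\ \ge\ \frac{d^2}{4}-\frac d2 .
$$
The same holds for $r'$. Hence
$H_m(r)+H_m(r')\le d(\ell-1)-d^2/2+d$, as required. \sq

\subsection{The diameter}
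We now combine the two propositions.

\begin{theorem}\label{UPPER}
For any $w$ of type $A$ or $B$, one has
$\diam G(w)\le\ell(w)^2/2$.
\end{theorem}

{\em Proof.} We use induction on $n$; for $n=1$, the graph is a point.
Given $r$ and $r'$, take $m$ from Proposition \ref{CHOICE}. The
sequences $\bar r,\bar r'$ represent the same element of type
$B_{n-1}$, of length $\ell-d$. By Proposition \ref{SWEEP},
$$
\dist(r,r')\ \le\ (\ell-d)^2/2+d\ell-d^2/2\ =\ \ell^2/2 .
$$
This proves the theorem. \sq
\smallskip

Let $\Delta$ be the greatest number of events on one line. Thus
$\Delta\le n-1$ in type $A_{n-1}$, and $\Delta\le 2n-1$ in type $B_n$.

\begin{corollary}\label{ASYMP}
For any $w$ of type $A$ or $B$ and of length $\ell$,
$$
\diam G(w)\ \le\ |L_2(w)|+\Delta\ell .
$$
If $\ell>2\Delta$, then also
$$
\diam G(w)\ \le\ \frac{|L_2(w)|}{1-2\Delta/\ell}\,.
$$
\end{corollary}

{\em Proof.} Each event $e$ forms a flat of type $A_1\times A_1$ with
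all but at most $2\Delta$ events. This is clear from the list $(ii)$ if
$e$ is not a reflection.

For $e=(a,-a)$, we must exclude the events on the line $a$ and the
other reflections $(b,-b)$. Each such reflection implies the event
$(a,-b)$, so there are at most $\Delta$ of them.

Thus $|L_2(w)|\ge\ell(\ell-2\Delta)/2$, and both claims follow from
Theorem \ref{UPPER}. \sq
\smallskip

As $n\to\infty$, almost all permutations and signed permutations have
length at least $n^2/5$. For them, $\Delta/\ell=O(1/n)$, which gives
the statement from the Introduction.
\smallskip

\rmk
The constant $1/2$ in Theorem \ref{UPPER} cannot be lowered, since a
product of $\ell$ commuting simple reflections has diameter
$\binom{\ell}{2}$. The error term in the corollary comes from the pairs
of events that do not form a flat by themselves. They are counted in
Proposition \ref{CHOICE}, and removing them from the count can destroy
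the monotonicity required in Lemma \ref{GAME}.

\end{document}
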